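\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=8mm,itemsep=1mm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tw}{\mathsf{tw}}
\newcommand{\ta}{\mathsf{tree}\text{-}\alpha}
\newcommand{\we}{\mathsf{w}}
\newcommand{\mca}{\mathcal}
\newcommand{\poi}{\mathbb{N}}
\newcommand{\LW}{\mathcal{L}_W}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent\parbox{\textwidth}{(\thetbox) \emph{#1}}\par\medskip}

\title{Tree-alpha and bipartite degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hajebi and Spirkl proved that tree-$\alpha$ is bounded for graphs that exclude, as induced subgraphs, $K_{a,a}$, a subdivided multiclaw $F$, and the line graphs of all subdivisions of a wall. We show that under the last two assumptions alone, tree-$\alpha$ is within a constant factor of the largest minimum degree of a bipartite induced subgraph.

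Consequently, the optimal bound in their theorem is polynomial in $a$ and is attained, up to a constant factor, by bipartite graphs. It lies between $\Omega(a^{\nu/2-3/4})$ and $O(a^{\nu})$, where $\nu$ is the matching number of $F$, and we characterize when it is $O(a)$. For the $t$-vertex path, this happens if and only if $t\leq 7$.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, and $\poi=\{1,2,\ldots\}$. The stability number and the treewidth of a graph $G$ are $\alpha(G)$ and $\tw(G)$; we follow \cite{diestel} for undefined terms. For a graph $H$ (or a class $\mca{H}$), we call $G$ \textit{$H$-free} (\textit{$\mca{H}$-free}) if it has no induced subgraph isomorphic to $H$ (to a member of $\mca{H}$). The \textit{tree independence number} $\ta(G)$ \cite{DMS2,yolov} is the least $c$ such that $G$ has a tree decomposition in which no bag includes a stable set of more than $c$ vertices.

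Complete bipartite graphs, subdivided walls, and line graphs of subdivided walls all have unbounded $\ta$. Here a \textit{wall} is a hexagonal grid with at least two hexagons, and $\LW$ will denote the class of line graphs of subdivisions of a wall $W$. Dallard, Krnc, Kwon, Milani\v{c}, Munaro, \v{S}torgel, and Wiederrecht \cite{DKKMMSW} conjectured that these are the only obstructions in classes defined by finitely many excluded induced subgraphs. To avoid the subdivisions of a large wall, such a class has to exclude a \textit{subdivided multiclaw}, that is, a non-null forest with at most three leaves in each component. The conjecture is therefore a consequence of the following theorem.

\begin{theorem}[Hajebi and Spirkl \cite{HS}]\label{thm:HS}
Let $a\in\poi$, let $F$ be a subdivided multiclaw and let $W$ be a wall. Then $\ta$ is bounded on the class of graphs that are $K_{a,a}$-free, $F$-free and $\LW$-free.
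\end{theorem}

Let $\tau(a,F,W)$ be the largest value of $\ta$ on this class. The proof in \cite{HS} applies Ramsey-type theorems repeatedly, and the bound it gives is enormous. Its key lemma has a tower-type bound, which the same authors later reduced to a fixed number of exponentials \cite{HS2}. Much better bounds are known in special cases. For instance, $\tau(a,F,W)$ is:
\begin{itemize}
\item linear in $a$ when $F$ is the five-vertex path \cite{P5}; and
\item polynomial in $a$ when $F$ has maximum degree one, by a theorem of Niu and Wang on induced matching treewidth \cite{NW}.
\end{itemize}
Theorem~\ref{thm:HS} has also been extended in other directions \cite{CR,NR}, by arguments that rely on the same key lemma.

We find the order of magnitude of $\tau(a,F,W)$ by comparing $\ta$ with a much simpler parameter. The \textit{bipartite degeneracy} $\beta(G)$ is the least $d\in\poi$ such that every non-null bipartite induced subgraph of $G$ has minimum degree at most $d$. Also, let $\theta(W)$ be the largest treewidth of a graph with no subgraph isomorphic to a subdivision of $W$. This is finite by the grid theorem \cite{GMV}, and polynomial in $|V(W)|$ \cite{ChT}. Our main result is:

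\begin{theorem}\label{thm:main}
Let $a\in\poi$, let $F$ be a subdivided multiclaw on $n$ vertices and let $W$ be a wall. If $G$ is non-null, $K_{a,a}$-free, $F$-free and $\LW$-free, then
$$\beta(G)\leq \ta(G)\leq 620n^5\beta(G)+10a\,\theta(W).$$
\end{theorem}

Every graph $G$ is $K_{a,a}$-free for $a=\beta(G)+1$, so the first exclusion can be dropped:

\begin{corollary}\label{cor:linear}
For $F$ and $W$ as above, every non-null $F$-free $\LW$-free graph $G$ satisfies $\beta(G)\leq\ta(G)\leq (620n^5+20\theta(W))\beta(G)$.
\end{corollary}

For a forest $F$ with an edge, let $g_F(a)$ be the maximum of $\beta(G)$ over all non-null \textit{bipartite} graphs $G$ that are $F$-free and $K_{a,a}$-free. Let $S_{i,j,k}$ be the subdivision of $K_{1,3}$ with leaves at distance $i,j,k$ from the center. The next result says that Theorem~\ref{thm:main} has the right dependence on $a$ for every $F$, and on $a$ and $W$ simultaneously as soon as $F$ contains $S_{1,2,2}$.

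\begin{theorem}\label{thm:optimal}
Let $F$ be a subdivided multiclaw with $n$ vertices and at least one edge, let $a\in\poi$ and let $W$ be a wall.
\begin{enumerate}[{\rm (a)}]
\item We have $g_F(a)\leq\tau(a,F,W)\leq(620n^5+20\theta(W))g_F(a)$.
\item If $a\geq 3$ and $F$ is not $S_{1,2,2}$-free, then
$$\tfrac{1}{65}\big(g_F(a)+a\,\theta(W)\big)\leq\tau(a,F,W)\leq 620n^5\big(g_F(a)+a\,\theta(W)\big).$$
\end{enumerate}
\end{theorem}

Scott, Seymour, and Spirkl \cite{SSS} proved that $g_F(a)$ is bounded by a polynomial in $a$, and Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST} obtained degree $O(|V(F)|)$. We sharpen the exponent. The \textit{bicomplement} of a graph with respect to a bipartition $(A,B)$ is obtained by exchanging edges and non-edges between $A$ and $B$.

\begin{theorem}\label{thm:explicit}
Fix a wall $W$ and a subdivided multiclaw $F$ with $n$ vertices and matching number $\nu\geq1$. As $a\to\infty$, the following hold.
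\begin{enumerate}[{\rm (a)}]
\item $\tau(a,F,W)=O(a^{\nu})$. If $\nu\geq2$ and $F$ has no isolated vertex, then $\tau(a,F,W)=O(a^{\nu-1})$.
\item $\tau(a,F,W)=\Omega(a^{\nu/2-3/4})$.
\item If some bicomplement of $F$ is a forest, then $\tau(a,F,W)=O(a)$. Otherwise, $\tau(a,F,W)=\Omega(a^{1+1/n})$.
\end{enumerate}
\end{theorem}

In particular, for the $t$-vertex path $P_t$, which was the subject of a separate conjecture in \cite{DKKMMSW}, we have:

\begin{corollary}\label{cor:paths}
Fix $t\geq4$. The largest $\ta$ of a $P_t$-free $K_{a,a}$-free graph is $\Theta(a)$ if $t\leq7$. If $t\geq8$, it is superlinear in $a$, and lies between $\Omega(a^{\lfloor t/2\rfloor/2-3/4})$ and $O(a^{\lfloor t/2\rfloor-1})$.
\end{corollary}

Two questions remain open. First, we determine the degree of growth of $g_F(a)$ only up to a factor of about two in general. By Theorem~\ref{thm:optimal}, closing this gap is purely a problem about bipartite graphs. Second, one would like to allow more than three leaves in the components of $F$ when $F$ is a forest of subdivided stars, at the price of also excluding the subdivisions of $W$. Already for stars, this is an open conjecture from \cite{DKKMMSW}. We obtain a bound linear in $\beta(G)$ for such $F$ only under the additional assumption that dominated balanced separators exist (Theorem~\ref{thm:stars}).

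Section~\ref{sec:prelim} collects definitions, and Section~\ref{sec:blocks} reduces Theorem~\ref{thm:main} to two statements about ``$\alpha$-blocks.'' These are proved in Sections~\ref{sec:spread} and~\ref{sec:sep}, without using Theorem~\ref{thm:HS} or Ramsey's theorem. Section~\ref{sec:bip} estimates $g_F(a)$, and Section~\ref{sec:opt} proves the remaining results stated above.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a graph. We use the following conventions, most of them from \cite{HS}.
\begin{itemize}
\item For $X\subseteq V(G)$, we write $G\setminus X$ for $G[V(G)\setminus X]$ and $\alpha(X)$ for $\alpha(G[X])$. The set $N[X]$ consists of $X$ and all neighbors of its vertices. Note that $\alpha(X\cup Y)\leq\alpha(X)+\alpha(Y)$.
\item Two disjoint vertex sets are \textit{complete} if all edges between them are present, and \textit{anticomplete} if none is. Two sets \textit{touch} if they intersect or there is an edge between them.
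\item A \textit{$b$-system} is a set $\mca{S}$ of non-empty subsets of $V(G)$ of size at most $b$. A \textit{hitting set} for $\mca{S}$ is a subset of $V(G)$ meeting every member of $\mca{S}$.
\item A \textit{subdivided multistar} is a non-null forest in which each component has at most one vertex of degree greater than two. Subdivided multiclaws are examples.
\item A \textit{weight function} is a map $\we:V(G)\to[0,1]$ with $\we(V(G))\leq1$, where $\we(X)=\sum_{v\in X}\we(v)$. It is \textit{normal} if $\we(V(G))=1$. A set or subgraph is \textit{heavy} if its weight exceeds $1/2$; any two heavy sets intersect. A \textit{$\we$-balanced separator} is a set $X$ such that $G\setminus X$ has no heavy component.
\end{itemize}

\section{$\alpha$-blocks}\label{sec:blocks}

For $k\in\poi$, a \textit{$k$-$\alpha$-block} in $G$ is a stable set $B$ of $k$ vertices such that for all distinct $u,v\in B$, every set $X\subseteq V(G)\setminus\{u,v\}$ meeting all paths from $u$ to $v$ has $\alpha(X)>k$. This is an $\alpha$-version of the $k$-blocks used to bound treewidth in \cite{tw7,weissauer}, and it takes the place of the ``loose $\alpha$-separability'' of \cite{HS}. The upper bound in Theorem~\ref{thm:main} has two steps.

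\begin{theorem}\label{thm:noblock}
Let $F$ be a subdivided multistar on $n$ vertices, let $G$ be $F$-free, and let $k=4n^4\beta(G)$. Then $G$ has no $k$-$\alpha$-block.
\end{theorem}

\begin{theorem}\label{thm:blocktota}
Let $a,F,n,W$ and $G$ be as in Theorem~\ref{thm:main}, and let $k\in\poi$. If $G$ has no $k$-$\alpha$-block, then $\ta(G)\leq 75nk+320n^3\beta(G)+10a\,\theta(W)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorems~\ref{thm:noblock} and~\ref{thm:blocktota}]
The upper bound follows by taking $k=4n^4\beta(G)$. The lower bound is standard. Let $H$ be a non-null bipartite induced subgraph of $G$. Restrict an optimal tree decomposition of $G$ to $H$, and contract edges of the tree until no bag is contained in an adjacent bag. A leaf bag (or the only bag) now has a vertex $v$ that is in no other bag. This bag includes the stable set $N_H(v)$, so $H$ has minimum degree at most $\ta(G)$. Since also $\ta(G)\geq1$, we have $\beta(G)\leq\ta(G)$.
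\end{proof}

\section{Spread random sets}\label{sec:spread}

Our goal in this section is Theorem~\ref{thm:noblock}. For real $\ell>0$, a random subset $S$ of $V(G)$ is \textit{$\ell$-spread} if there is a random stable set $I$ in $G$ with
$$\Pr[v\in I]=\ell\cdot\Pr[v\in S]\quad\text{for all }v\in V(G).$$
An $\ell$-spread set is $\ell'$-spread for $0<\ell'\leq\ell$, as we may replace $I$ by $\varnothing$ with probability $1-\ell'/\ell$.

Spread sets come from linear programming duality. Duality with constraints indexed by stable sets was applied to $\ta$ by Chudnovsky, E~S, and Lokshtanov \cite{CEL}, and Korhonen and Lokshtanov \cite{KL} found induced minors by sampling paths from a dual solution. What we add is Lemma~\ref{lem:touch}, which loses only a factor linear in $\beta(G)$.

\begin{lemma}\label{lem:dual}
Let $\ell>0$ and let $\mca{S}$ be a $b$-system in $G$. Then either $\mca{S}$ has a hitting set $X$ with $\alpha(X)<b\ell$, or some random member of $\mca{S}$ is $\ell$-spread.
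\end{lemma}

\begin{proof}
We may assume that $\mca{S}\neq\varnothing$. Consider two polytopes in $\mathbb{R}^{V(G)}$: the convex hull of the vectors $\mathbf{1}_I$ for $I$ stable, and the convex hull of the vectors $\ell\mathbf{1}_S$ for $S\in\mca{S}$. A common point gives an $\ell$-spread random member of $\mca{S}$.

If they are disjoint, then there is a map $y:V(G)\to\mathbb{R}$ such that $y(I)<\ell\, y(S)$ for every stable set $I$ and every $S\in\mca{S}$. Raising the negative values of $y$ to zero does not change $\max_I y(I)$ and decreases no $y(S)$, so we may assume that $y\geq0$. Taking $I=\varnothing$ shows that every $y(S)$ is positive. Scale $y$ so that $\min_{S\in\mca{S}}y(S)=1$. Then $X=\{v:y(v)\geq1/b\}$ is a hitting set for $\mca{S}$, and every stable set $I\subseteq X$ satisfies $|I|\leq b\,y(I)<b\ell$.
\end{proof}

\begin{lemma}\label{lem:touch}
Let $S,S'$ be independent $\ell$-spread random subsets of $V(G)$, each always of size at most $b$. Then $S$ and $S'$ touch with probability at most $2b\beta(G)/\ell$.
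\end{lemma}

\begin{proof}
Write $\beta=\beta(G)$, and let $R$ be the set of ordered pairs $(u,v)$ with $u=v$ or $uv\in E(G)$. If $I,I'$ are stable, then every edge of $G[I\cup I']$ joins $I\setminus I'$ to $I'\setminus I$. Thus $G[I\triangle I']$ is bipartite, and so has at most $\beta|I\triangle I'|$ edges. It follows that
$$|R\cap(I\times I')|\leq\beta|I\triangle I'|+|I\cap I'|\leq\beta(|I|+|I'|).$$
Now let $I,I'$ be independent random stable sets witnessing that $S,S'$ are $\ell$-spread. Both have expected size at most $b\ell$. The probability that $S$ and $S'$ touch is therefore at most
$$\sum_{(u,v)\in R}\Pr[u\in S]\Pr[v\in S']=\frac{\mathbb{E}\,|R\cap(I\times I')|}{\ell^2}\leq\frac{2b\beta}{\ell}.$$
This completes the proof of Lemma~\ref{lem:touch}.
\end{proof}

A first consequence is a linear version of the key lemma of \cite{HS} (Lemma~6.1 or~6.2 there, which trades anticomplete members for a hitting set).

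\begin{lemma}\label{lem:hit}
Let $b,q\in\poi$. Every $b$-system $\mca{S}$ in $G$ has either $q$ pairwise anticomplete members, or a hitting set $X$ with $\alpha(X)<4b^2q\beta(G)$.
\end{lemma}

\begin{proof}
Let $\ell=4bq\beta(G)$. By Lemma~\ref{lem:dual}, we may assume that some random member of $\mca{S}$ is $\ell$-spread. Take $2q$ independent copies of it. By Lemma~\ref{lem:touch}, the expected number of touching pairs is at most $\binom{2q}{2}/(2q)<q$. Choose an outcome with fewer than $q$ touching pairs, and discard one set from each such pair.
\end{proof}

We turn to Theorem~\ref{thm:noblock}. The idea of keeping only an initial segment of each long path is from \cite[Section~6]{HS}.

\begin{proof}[Proof of Theorem~\ref{thm:noblock}]
Suppose that $B$ is a $k$-$\alpha$-block in $G$, and let $\ell=k/n$. Let $u,v\in B$ be distinct. Every induced path from $u$ to $v$ has an internal vertex. Its \textit{head} is the set of its first $n$ internal vertices, counted from $u$, or the set of all its internal vertices if there are fewer than $n$. Let $\mca{S}_{u,v}$ be the $n$-system of these heads. If $X$ is a hitting set for $\mca{S}_{u,v}$, then $X\setminus\{u,v\}$ meets every path from $u$ to $v$, and so $\alpha(X)>k=n\ell$. By Lemma~\ref{lem:dual}, there is a distribution $\mu_{u,v}$ on $\mca{S}_{u,v}$ whose samples are $\ell$-spread.

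Root each component of $F$ at a vertex of maximum degree. Then every non-root vertex has at most one child.

\sta{\label{st:model} There are vertices $x_p\in B$ for $p\in V(F)$, and sets $Q_e\in\mca{S}_{x_p,x_q}$ for the edges $e=pq$ of $F$ (where $p$ is the parent of $q$), such that the sets $\{x_p\}$ and $Q_e$ are pairwise anticomplete, except that $\{x_p\}$ may touch $Q_e$ when $p$ is an end of $e$.}

Choose the vertices $x_p$ independently and uniformly from $B$. Given these, choose the sets $Q_{pq}$ independently according to $\mu_{x_p,x_q}$, with $Q_{pq}=\varnothing$ if $x_p=x_q$. Since $B$ is a stable set of size $k$, each $\{x_p\}$ is $k$-spread, and hence $\ell$-spread. In each of the following cases, we have two independent $\ell$-spread sets of size at most $n$:
\begin{itemize}
\item $\{x_p\}$ and $\{x_q\}$, for $p\neq q$;
\item $\{x_p\}$ and $Q_{qr}$, for $p\notin\{q,r\}$, conditional on $x_q$ and $x_r$; and
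\item $Q_e$ and $Q_f$, for $e\neq f$, conditional on $(x_p:p\in V(F))$.
\end{itemize}
By Lemma~\ref{lem:touch}, each of these pairs touches with probability at most $2n\beta(G)/\ell=1/(2n^2)$. There are at most $\binom{2n}{2}<2n^2$ pairs, so in some outcome none of them touches. In that outcome the vertices $x_p$ are distinct, and so each $Q_e$ is a head. This proves \eqref{st:model}.
\medskip

Consider a maximal path $p_0,\ldots,p_h$ of $F$ starting at a root $p_0$, and write $Q_i=Q_{p_{i-1}p_i}$. If $|Q_i|<n$ for all $i$, then each $Q_i$ is the whole interior of an induced path from $x_{p_{i-1}}$ to $x_{p_i}$. By \eqref{st:model}, the sequence $x_{p_0},Q_1,x_{p_1},\ldots,Q_h,x_{p_h}$ is then an induced path of length at least $h$. Otherwise, let $j$ be minimum with $|Q_j|=n$. Then $x_{p_0},Q_1,\ldots,x_{p_{j-1}},Q_j$ is an induced path of length at least $n>h$. In both cases, keep the subpath of length $h$ that starts at $x_{p_0}$.

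By \eqref{st:model}, the paths kept for different roots are anticomplete, and those kept for the same root $p_0$ are anticomplete after deleting $x_{p_0}$. Their union is an induced copy of $F$, a contradiction. This completes the proof of Theorem~\ref{thm:noblock}.
\end{proof}

\section{Separators and $\alpha$-blocks}\label{sec:sep}

We now prove Theorem~\ref{thm:blocktota}. As in \cite{HS}, we work with balanced separators, by means of the following.

\begin{lemma}[Chudnovsky, Hajebi, Lokshtanov, Spirkl; Lemma 7.1 in \cite{ti2}]\label{lem:septota}
Let $d\in\poi$. If for every normal weight function $\we$ on $G$ there is a $\we$-balanced separator $X$ with $\alpha(X)\leq d$, then $\ta(G)\leq5d$.
\end{lemma}

In the absence of $\alpha$-blocks, almost any neighborhood in a separator can be exchanged for a set with small stability number:

\begin{lemma}\label{lem:trade}
Let $G$ be a graph with no $k$-$\alpha$-block and let $\we$ be a weight function on $G$. There is a set $Z\subseteq V(G)$ with $\alpha(Z)<k$ and the following property. If $S\subseteq V(G)\setminus Z$ and $Y\subseteq V(G)$ are such that $N[S]\cup Y$ is a $\we$-balanced separator, then there is a $\we$-balanced separator $X$ with $\alpha(X)\leq k|S|+\alpha(Y)$.
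\end{lemma}

\begin{proof}
Let $Z$ be the set of vertices $v$ that lie in a heavy component of $G\setminus X$ for every $X\subseteq V(G)\setminus\{v\}$ with $\alpha(X)\leq k$. Since $G\setminus X$ has at most one heavy component, every stable $k$-subset of $Z$ is a $k$-$\alpha$-block. Hence $\alpha(Z)<k$.

For each $v\in S$, choose $X_v\subseteq V(G)\setminus\{v\}$ with $\alpha(X_v)\leq k$ such that the component of $G\setminus X_v$ containing $v$ is not heavy. Let $X=Y\cup\bigcup_{v\in S}X_v$, and suppose that $G\setminus X$ has a heavy component $C$. Since $C$ avoids $Y$, it meets $N[v]$ for some $v\in S$. But then $V(C)\cup\{v\}$ is heavy, connected and disjoint from $X_v$, contrary to the choice of $X_v$.
\end{proof}

Before continuing, we record what this gives for subdivided multistars. Say that $G$ is \textit{$b$-separator-dominated} if every normal weight function on $G$ admits a balanced separator $N[S]$ with $|S|\leq b$. A conjecture of Gartland and Lokshtanov (see \cite{ti5}) says that this holds, with $b$ depending only on $W$, for $\LW$-free graphs with no induced subdivision of $W$.

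\begin{theorem}\label{thm:stars}
Let $F$ be a subdivided multistar on $n$ vertices, and let $G$ be an $F$-free graph all of whose induced subgraphs are $b$-separator-dominated. Then $\ta(G)\leq20(b+1)n^4\beta(G)$.
\end{theorem}

\begin{proof}
Let $k=4n^4\beta(G)$ and let $\we$ be a normal weight function. By Theorem~\ref{thm:noblock}, there is a set $Z$ as in Lemma~\ref{lem:trade}. There exists $S\subseteq V(G)\setminus Z$ with $|S|\leq b$ such that $N[S]\cup Z$ is a $\we$-balanced separator: take $S=\varnothing$ if $\we(Z)=1$, and otherwise apply the assumption to $G\setminus Z$ with $\we$ scaled up to be normal. Lemma~\ref{lem:trade} gives a $\we$-balanced separator $X$ with $\alpha(X)\leq(b+1)k$, and we are done by Lemma~\ref{lem:septota}.
\end{proof}

For subdivided multiclaws, the assumption of Theorem~\ref{thm:stars} is known to hold for $\LW$-free graphs \cite{ti5,HS}, and this would suffice for a bound linear in $\beta(G)$. To obtain the term $a\,\theta(W)$ in Theorem~\ref{thm:main}, we need a closer look at the separators.

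An \textit{extended strip decomposition} $(H,\eta)$ of $G$ consists of a graph $H$; a partition of $V(G)$ into possibly empty \textit{parts} $\eta(x),\eta(e),\eta(\Delta)$, indexed by the vertices $x$, edges $e$ and triangles $\Delta$ of $H$; and a set $\eta(e,x)\subseteq\eta(e)$ for each edge $e$ and each end $x$ of $e$. We require that:
\begin{itemize}
\item if $e,f$ are distinct edges with a common end $x$, then $\eta(e,x)$ is complete to $\eta(f,x)$; and
\item every other edge of $G$ lies within a part, or joins $\eta(x)$ to some $\eta(e,x)$, or joins $\eta(\Delta)$ to $\eta(e,x)\cap\eta(e,y)$ for some edge $e=xy$ of $\Delta$.
\end{itemize}
By a \textit{particle} we mean a set $\eta(x)$, a set $\eta(\Delta)$, or, for an edge $e=xy$, the union of $\eta(x)$, $\eta(y)$, $\eta(e)$ and the sets $\eta(\Delta)$ for all triangles $\Delta$ containing $e$. (There are two further types of particles in the literature, which we do not need.)

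\begin{theorem}[Bourneuf, Masa\v{r}\'ikov\'a, Nadara, Pilipczuk \cite{BMNP}]\label{thm:BMNP}
Let $t\in\poi$, let $G$ be $S_{t,t,t}$-free, and give the vertices of $G$ positive integer weights. Then there exist $S\subseteq V(G)$ with $|S|\leq3t+11$ and an extended strip decomposition of $G\setminus N[S]$ in which every particle has at most half of the total weight of $G$.
\end{theorem}

Given a weight function $\we$, we may apply this to the weights $\lfloor M\we(v)\rfloor+1$. For large $M$, every heavy set has more than half of the total new weight. So we obtain a decomposition with no heavy particle.

The next lemma refines an argument from \cite[Section~3]{ti5}, where a dominated separator is obtained from a separator of $H$. Extended strip decompositions of $K_{a,a}$-free graphs are also studied in \cite{CR}.

\begin{lemma}\label{lem:strips}
Let $G$ be $K_{a,a}$-free and $\LW$-free, let $\we$ be a weight function on $G$, and let $(H,\eta)$ be an extended strip decomposition of $G$ with no heavy particle. Then $G$ has a $\we$-balanced separator $Y$ with $\alpha(Y)\leq2a\,\theta(W)$.
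\end{lemma}

\begin{proof}
We may assume that $G$ is non-null. Let $H_0$ be the spanning subgraph of $H$ formed by the edges $e=xy$ for which $G[\eta(e)]$ has a path, possibly of length zero, from $\eta(e,x)$ to $\eta(e,y)$. Choosing a shortest such path for each edge of $H_0$, we obtain an induced subgraph of $G$ isomorphic to the line graph of a subdivision of $H_0$. Since $G$ is $\LW$-free, no subgraph of $H_0$ is a subdivision of $W$. Thus $\tw(H_0)\leq\theta(W)$.

For $x\in V(H)$, let $K_x$ be the union of the sets $\eta(e,x)$. If $x$ is not isolated, choose an edge $e_x$ at $x$ with $\alpha(\eta(e_x,x))$ maximum, and let $Y_x=K_x\setminus\eta(e_x,x)$; otherwise, let $Y_x=\varnothing$. The sets $\eta(e,x)$ are pairwise complete and $G$ is $K_{a,a}$-free, so $\alpha(Y_x)<a$. For $X\subseteq V(H)$, let
$$G_X=G\setminus\bigcup_{x\in X}Y_x\qquad\text{and}\qquad U_X=V(G_X)\cap\bigcup_{z\in V(H)\setminus X}K_z.$$
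Fix $X$ for the moment. By construction:

\sta{\label{st:only} If $x\in X$ and $\eta(e,x)$ meets $V(G_X)$, then $e=e_x$.}

For $e\in E(H)$, let $A_e$ be the union of $\eta(e)$, the sets $\eta(x)$ for which $x\in X$ and $e_x=e$, and, if there are two such vertices $x$, the sets $\eta(\Delta)$ for all triangles $\Delta$ containing $e$. Each $A_e$ lies in a particle. Since any two edges of a triangle have a common end, the sets $A_e$ are pairwise disjoint.

\sta{\label{st:pieces} Each component of $G_X\setminus U_X$ lies in some $\eta(x)$, $\eta(\Delta)$ or $A_e$, and so is not heavy.}

If a vertex of $G_X\setminus U_X$ is in $\eta(e,x)$, then $x\in X$, and so $e=e_x$ by \eqref{st:only}. Hence every edge of $G_X\setminus U_X$ lies within a part or within some $A_e$. Since the sets $A_e$ are disjoint unions of parts, this proves \eqref{st:pieces}.

\sta{\label{st:shadow} Let $C$ be a component of $G_X$. Then the vertices $z\in V(H)\setminus X$ for which $K_z$ meets $V(C)$ all lie in one component of $H_0\setminus X$.}

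If $K_y\cap K_z\neq\varnothing$ for distinct $y,z$, then $yz\in E(H_0)$. So for each $u\in U_X$, the vertices $z\notin X$ with $u\in K_z$ lie in one component $D(u)$ of $H_0\setminus X$. It is enough to show that $D(u)=D(v)$ whenever $u,v\in U_X$ are the ends of a path $P$ of $G_X$ with no internal vertex in $U_X$.

Assume first that $u,v\in K_x$ for some $x$. If $x\notin X$, we are done. If $x\in X$, then $u,v\in\eta(e_x)$ by \eqref{st:only}. Since $u,v\in U_X$, the other end $z$ of $e_x$ is not in $X$ and $u,v\in K_z$, and again we are done.

So assume that there is no such $x$. We claim that $V(P)\subseteq A_e$ for some $e$. If $P$ is an edge, then it lies within some $\eta(e)$. Otherwise, the interior of $P$ does not lie in any $\eta(x)$ or $\eta(\Delta)$, because any two vertices outside such a part with neighbors in it belong to a common $K_x$. By \eqref{st:pieces}, the interior lies in some $A_e$. Suppose that $u\in\eta(f)$ with $f\neq e$, and let $u'$ be the neighbor of $u$ in $P$. Whether $u'$ is in $\eta(e)\setminus U_X$, in a part $\eta(x)\subseteq A_e$ or in a part $\eta(\Delta)\subseteq A_e$, we find that $u\in\eta(f,x)$ for some $x\in X$ with $e_x=e$. This contradicts \eqref{st:only}. So $u\in\eta(e)$, and likewise $v\in\eta(e)$, as claimed.

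Since $u,v\in U_X$ lie in no common $K_x$, neither end of $e$ is in $X$. Thus $A_e=\eta(e)$, and $P$ shows that $e\in E(H_0)$. Hence $D(u)=D(v)$. This proves \eqref{st:shadow}.
\medskip

Take a tree decomposition of $H_0$ with tree $T$ and bags $(X_s:s\in V(T))$ of size at most $\theta(W)+1\leq2\theta(W)$. If some $G_{X_s}$ has no heavy component, then $Y=\bigcup_{x\in X_s}Y_x$ is as required. So suppose that $G_X$ has a heavy component $C_X$ for every bag $X$, and hence for every subset $X$ of a bag. By \eqref{st:pieces}, $C_X$ meets $U_X$, and so \eqref{st:shadow} singles out a component $D_X$ of $H_0\setminus X$. If $X'\subseteq X$, then $C_X\subseteq C_{X'}$; so $D_X$ meets $D_{X'}$, and therefore $D_X\subseteq D_{X'}$.

For each $s\in V(T)$, the nodes whose bags meet $D_{X_s}$ lie in one component of $T\setminus\{s\}$. Let $s$ point to its neighbor in that component. Some two adjacent nodes $s,s'$ point to each other. Then $X=X_s\cap X_{s'}$ separates $D_{X_s}$ from $D_{X_{s'}}$ in $H_0$, although both are contained in $D_X$. This contradiction completes the proof of Lemma~\ref{lem:strips}.
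\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocktota}]
The vertex sets of the induced copies of $S_{n,n,n}$ in $G$ form a $(3n+1)$-system. No $n$ of them are pairwise anticomplete, since $G$ is $F$-free. By Lemma~\ref{lem:hit}, they have a hitting set $X_0$ with $\alpha(X_0)\leq4(3n+1)^2n\beta(G)\leq64n^3\beta(G)$.

Let $\we$ be a normal weight function on $G$, and let $Z$ be given by Lemma~\ref{lem:trade}. The graph $G_0=G\setminus(X_0\cup Z)$ is $S_{n,n,n}$-free. Apply Theorem~\ref{thm:BMNP} to $G_0$ and the restriction of $\we$, and then apply Lemma~\ref{lem:strips} to the resulting decomposition. We obtain $S,Y\subseteq V(G_0)$ with $|S|\leq3n+11$ and $\alpha(Y)\leq2a\,\theta(W)$ such that $N[S]\cup Y\cup X_0\cup Z$ is a $\we$-balanced separator in $G$. By Lemma~\ref{lem:trade}, there is a $\we$-balanced separator $X$ with
$$\alpha(X)\leq(3n+11)k+\alpha(Y\cup X_0\cup Z)\leq15nk+64n^3\beta(G)+2a\,\theta(W).$$
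The result now follows from Lemma~\ref{lem:septota}.
\end{proof}

\section{Bipartite graphs with no induced copy of a forest}\label{sec:bip}

In this section we estimate $g_F(a)$. As in \cite{GH,HMST}, we first pass to a dense subgraph; a random walk does this with only a constant loss.

\begin{lemma}\label{lem:dense}
Let $F$ be a forest on $n$ vertices and let $\gamma=(n+1)^{-2}$. Let $G$ be an $F$-free bipartite graph with minimum degree $\delta\geq1/\gamma$. Then there are sets $U,V$ of size $\delta$, on opposite sides of $G$, with at least $\gamma\delta^2$ edges between them.
\end{lemma}

\begin{proof}
Suppose not. By averaging, any two sets of size at least $\delta$ on opposite sides of $G$ have edge density less than $\gamma$. Add one vertex to $F$ to obtain a tree $T$. Choose a random homomorphism $\phi:T\to G$ as follows. Root $T$, map the root to a vertex chosen with probability proportional to its degree, and map each child to a uniformly random neighbor of the image of its parent. Each homomorphism $\phi$ occurs with probability
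$$\frac{1}{2|E(G)|}\prod_{p\in V(T)}\deg_G(\phi(p))^{1-\deg_T(p)},$$
so the distribution does not depend on the root.

Let $p,q\in V(T)$ be distinct and nonadjacent. If their distance is even, then $\phi(p)$ and $\phi(q)$ are on the same side of $G$, and rooting at $p$ shows that they are equal with probability at most $1/\delta\leq\gamma$. If their distance is odd, let $p',q'$ be the neighbors of $p,q$ on the path between them, and root at $p'$. Given $\phi(p')$ and $\phi(q')$, the vertices $\phi(p)$ and $\phi(q)$ are independent and uniform in $N(\phi(p'))$ and $N(\phi(q'))$. These sets are on opposite sides, so $\phi(p)$ and $\phi(q)$ are distinct, and they are adjacent with probability less than $\gamma$. Since $\binom{n+1}{2}\gamma<1$, some $\phi$ is an isomorphism onto an induced subgraph of $G$, a contradiction.
\end{proof}

Next we make the pair nearly complete, and embed $F$ greedily in the manner of Erd\H{o}s, Hajnal, and Pach \cite{EHP}. A family $\mca{F}$ of sets \textit{shatters} a set $Z$ if every subset of $Z$ equals $Z\cap Y$ for some $Y\in\mca{F}$. We use the following form of the packing lemma.

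\begin{theorem}[Haussler \cite{haussler}]\label{thm:haussler}
For all $n\in\poi$ and $\varepsilon>0$, there exists $M\in\poi$ with the following property. Let $\mca{F}$ be a family of subsets of a finite set $U$ that shatters no $n$-subset of $U$. If $|Y\triangle Y'|>\varepsilon|U|$ for all distinct $Y,Y'\in\mca{F}$, then $|\mca{F}|\leq M$.
\end{theorem}

\begin{lemma}\label{lem:upper}
Let $F$ be a forest with an edge and with a bipartition $(A,B)$. Let $r\in\poi$ be such that each vertex of $B$ has at most $r$ non-neighbors in $A$. Then $g_F(a)=O(a^r)$.
\end{lemma}

\begin{proof}
Let $n=|V(F)|$, let $\gamma=(n+1)^{-2}$, and let $M$ be given by Theorem~\ref{thm:haussler} for $n$ and $\varepsilon=\gamma/(8n)$. Suppose that $G$ is a bipartite $F$-free $K_{a,a}$-free graph with minimum degree $\delta\geq n2^{n+2}Ma^r/\gamma$. Let $U,V$ be given by Lemma~\ref{lem:dense}.

\sta{\label{st:verydense} There exist $U'\subseteq U$ and $V'\subseteq V$ with $|U'|\geq2na$ and $|V'|\geq n2^na^r$ such that each vertex of $V'$ has at most $|U'|/(4n)$ non-neighbors in $U'$.}

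Let $V_1$ be the set of vertices of $V$ with at least $\gamma\delta/2$ neighbors in $U$; then $|V_1|\geq\gamma\delta/2$. Suppose that the sets $N(v)\cap U$, for $v\in V_1$, shatter an $n$-subset of $U$, and identify this subset with $V(F)$. For each $q\in B$, choose $v_q\in V_1$ whose neighborhood in this subset is $N_F(q)\cup\{q\}$. The vertices $v_q$ are distinct, and together with $A$ they induce a copy of $F$, a contradiction.

Choose a maximal subfamily of these sets with pairwise symmetric differences larger than $\varepsilon\delta$. It has at most $M$ members. So one member $U'$ differs in at most $\varepsilon\delta$ elements from $N(v)\cap U$ for all $v$ in some set $V'\subseteq V_1$ with $|V'|\geq\gamma\delta/(2M)$. Since $|U'|\geq\gamma\delta/2$, we have $\varepsilon\delta\leq|U'|/(4n)$. This proves \eqref{st:verydense}.
\medskip

Start with $V_q=V'$ for each $q\in B$. We process the vertices $p\in A$ one at a time. For each, we choose a new vertex $u_p\in U'$, and replace $V_q$ by $V_q\cap N(u_p)$ if $pq\in E(F)$, and by $V_q\setminus N(u_p)$ otherwise. We require that $V_q$ retain at least a fraction $1/2$ of its vertices in the first case, and at least $1/(2a)$ in the second. If this is done, then by \eqref{st:verydense} we always have $|V_q|\geq n$, and we have $|V_q|\geq2a$ before each step of the second kind.

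To see that $u_p$ exists, fix $q\in B$. In the first case, counting non-edges between $U'$ and $V_q$ shows that at most $|U'|/(2n)$ vertices of $U'$ fail the requirement. In the second case, fewer than $a\leq|U'|/(2n)$ vertices fail it, since any $a$ failing vertices would have at least $|V_q|/2\geq a$ common neighbors. Including the vertices already used, at most $(|A|+|B|)|U'|/(2n)<|U'|$ vertices are ruled out.

At the end, choose distinct vertices $v_q\in V_q$ for $q\in B$. Together with the vertices $u_p$, they induce a copy of $F$. This contradiction completes the proof of Lemma~\ref{lem:upper}.
\end{proof}

For the linear case, we use:

\begin{theorem}[Scott, Seymour, Spirkl \cite{PP4}]\label{thm:PP4}
For every forest $J$ and every $\gamma\in(0,1]$, there exists $\varepsilon>0$ with the following property. Every $J$-free graph with a bipartition $(U,V)$ and at most $(1-\gamma)|U||V|$ edges has a stable set containing at least $\varepsilon|U|$ vertices of $U$ and at least $\varepsilon|V|$ vertices of $V$.
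\end{theorem}

\begin{lemma}\label{lem:linear}
Let $F$ be a forest with an edge. If the bicomplement $F'$ of $F$ with respect to some bipartition $(A,B)$ is a forest, then $g_F(a)=O(a)$.
\end{lemma}

\begin{proof}
Add two adjacent vertices to $F'$, one on each side, and join one vertex of each component of $F'$ to the new vertex on the opposite side. This gives a tree $J$.

Let $G$ be a bipartite $F$-free $K_{a,a}$-free graph with minimum degree $\delta\geq1/\gamma$, and let $\gamma,U,V$ be as in Lemma~\ref{lem:dense}. Let $G'$ be the bicomplement of $G[U\cup V]$ with respect to $(U,V)$. As $J$ is connected, an induced copy of $J$ in $G'$ would have $A$ on one side and $B$ on the other, and would give an induced copy of $F$ in $G$. So $G'$ is $J$-free. By Theorem~\ref{thm:PP4}, some $\lceil\varepsilon\delta\rceil$ vertices of $U$ are complete in $G$ to some $\lceil\varepsilon\delta\rceil$ vertices of $V$, where $\varepsilon$ depends only on $F$. Hence $\delta<a/\varepsilon$.
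\end{proof}

Our lower bounds come from the usual deletion argument.

\begin{lemma}\label{lem:random}
Let $F$ be a forest with an edge and let $\rho>0$. Suppose that every bicomplement of $F$ has a subgraph with $v\geq2$ vertices and more than $\rho(v-1)$ edges, for some $v$. Then $g_F(a)=\Omega(a^{\rho})$.
\end{lemma}

\begin{proof}
Let $a$ be large, let $N=\lfloor a^\rho\rfloor$ and let $p=3\rho(\ln a)/a$. Take a random bipartite graph with $N$ vertices on each side, in which each pair across is a \textit{non-edge} independently with probability $p$. The expected number of copies of $K_{a,a}$ is at most $N^{2a}e^{-pa^2}=o(1)$, and the expected number of non-edges across is $o(N^2)$.

Call a set of $v$ vertices \textit{bad} if $2\leq v\leq|V(F)|$ and it includes more than $\rho(v-1)$ non-edges across. If $m$ is the least integer greater than $\rho(v-1)$, then the expected number of bad $v$-sets is $O(N^vp^m)$. This is $o(N)$, because $N^{v-1}p^m\leq a^{\rho(v-1)-m}(3\rho\ln a)^m=o(1)$.

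So some outcome has no $K_{a,a}$, at most $N^2/4$ non-edges across, and at most $N/4$ bad sets. Delete a vertex from each bad set. The remaining graph is $F$-free, since every induced copy of $F$ includes a bad set. It has at least $N^2/2$ edges and at most $2N$ vertices, and therefore has an induced subgraph with minimum degree at least $N/4$.
\end{proof}

\section{Optimality and explicit bounds}\label{sec:opt}

It remains to put the estimates together. We need one more construction, and for this we recall two facts about brambles \cite{diestel,ST}. A \textit{bramble} is a family of pairwise touching non-empty connected vertex sets. In every tree decomposition, some bag meets all members of a given bramble. Conversely, a graph of treewidth $\theta$ has a bramble with no hitting set of size at most $\theta$.

\begin{lemma}\label{lem:blowup}
Let $a\geq3$ and let $W$ be a wall. There is a $K_{a,a}$-free, $S_{1,2,2}$-free, $\LW$-free graph $G$ with $\ta(G)\geq a\,\theta(W)/64$.
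\end{lemma}

\begin{proof}
Write $\theta=\theta(W)$. If $\theta\leq3$, take $G=K_{a-1,a-1}$, which has $\ta(G)=a-1$ and is $\LW$-free since it has no triangle. So assume that $\theta\geq4$, and put
$$s=\lfloor(a-1)/2\rfloor\geq a/4\qquad\text{and}\qquad m=\lfloor(\theta-2)/2\rfloor\geq\theta/8.$$
Let $H$ have treewidth $\theta$ and no subgraph isomorphic to a subdivision of $W$. Let $G$ be the union of disjoint stable sets $B_e$ of size $s$, for $e\in E(H)$, where distinct sets $B_e,B_f$ are complete if $e,f$ share an end and anticomplete otherwise.

Every neighborhood in $G$ has stability number at most $2s<a$, so $G$ is $K_{a,a}$-free. Neither $S_{1,2,2}$ nor any member of $\LW$ has two vertices with the same neighborhood. An induced copy of one of them in $G$ would therefore use at most one vertex of each $B_e$, and would be the line graph of a subgraph of $H$. This is impossible for $S_{1,2,2}$, which contains a claw. It is impossible for the members of $\LW$ by the choice of $H$ and Whitney's theorem \cite{whitney} that connected graphs other than $K_3$ and $K_{1,3}$ are determined by their line graphs.

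Take a bramble in $H$ with no hitting set of size at most $\theta$. For $X\subseteq V(H)$ with $|X|\leq\theta$, let $h(X)$ be the unique component of $H\setminus X$ that includes a member of it. Then $h(X')\subseteq h(X)$ whenever $X\subseteq X'$. If $|X|\leq\theta-2$, then $h(X)$ has at least three vertices, since otherwise we could add all of them to $X$. In particular, it has two edges with a common end.

Let $\mca{B}$ consist of all sets obtained by choosing $X\subseteq V(H)$ with $|X|\leq m$, and then one vertex of $B_e$ for each edge $e$ of $h(X)$. These sets are connected in $G$. Two of them, arising from $X$ and $X'$, touch because $h(X\cup X')$ has two edges with a common end. So every tree decomposition of $G$ has a bag $Q$ meeting all members of $\mca{B}$.

Let $M$ be a maximal matching among the edges $e$ of $H$ with $B_e\subseteq Q$, and let $X$ be the set of ends of $M$. If $|X|\leq m$, then no edge $e$ of $h(X)$ has $B_e\subseteq Q$, and so some member of $\mca{B}$ avoids $Q$, a contradiction. Hence $\alpha(Q)\geq s|M|>sm/2\geq a\theta/64$. This completes the proof of Lemma~\ref{lem:blowup}.
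\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Every $F$-free $K_{a,a}$-free graph $G$ has $\beta(G)\leq g_F(a)$. So the upper bounds follow from Corollary~\ref{cor:linear} and Theorem~\ref{thm:main}. Bipartite graphs are $\LW$-free, and so the lower bound in Theorem~\ref{thm:main} gives $\tau(a,F,W)\geq g_F(a)$. In case (b), Lemma~\ref{lem:blowup} also gives $64\tau(a,F,W)\geq a\,\theta(W)$, and we add the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Theorem~\ref{thm:optimal}(a), we may replace $\tau(a,F,W)$ by $g_F(a)$.

For (a), we observe that each component of $F$ has a matching covering one side of its bipartition. Root the component at a vertex of maximum degree. If all leaves other than the root have even depth, match each vertex of odd depth with its child. Otherwise, some path from the root to a leaf has an even number of vertices. Take a perfect matching of this path, and match each remaining vertex of even depth with its parent. It follows that $F$ has a bipartition $(A,B)$ with $|A|\leq\nu$. Now apply Lemma~\ref{lem:upper} with $r=\nu$, or with $r=\nu-1$ if $\nu\geq2$ and $F$ has no isolated vertex.

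For (b), we may assume that $\nu\geq2$. In every bipartition of $F$, the ends of a maximum matching consist of $\nu$ vertices on each side. They span at most $2\nu-1$ edges of $F$, and so at least $(\nu-1)^2>(\nu/2-3/4)(2\nu-1)$ edges of the bicomplement. Apply Lemma~\ref{lem:random} with $\rho=\nu/2-3/4$.

The first assertion of (c) is Lemma~\ref{lem:linear}. The second follows from Lemma~\ref{lem:random} with $\rho=1+1/n$, since a cycle on $v\leq n$ vertices has $v>(1+1/n)(v-1)$ edges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
Let $W$ be a wall containing a path with $t$ edges. Then every $P_t$-free graph is $\LW$-free, so the quantity in question is $\tau(a,P_t,W)$. The bicomplement of the path $1,2,\ldots,7$ is the path $3,6,1,4,7,2,5$. Thus Theorem~\ref{thm:explicit}(c) gives $O(a)$ for $t\leq7$, and $K_{a-1,a-1}$ shows that this is tight for $t\geq4$. For $t\geq8$, apply Theorem~\ref{thm:explicit}(a) and (b) with $\nu=\lfloor t/2\rfloor$, noting that $\nu/2-3/4\geq5/4$.
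\end{proof}

\end{document}
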